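\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathsf{N}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{$\N$-complexes, polynomial interpolation and fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of the Clebsch-Gordan formula for $\N$-complexes
stated by Cibils, Solotar and Wisbauer. The homogeneous elements of a tensor
product of two indecomposables are written as polynomials in one variable, in
such a way that the differential multiplies by $z-q^n$. A Vandermonde system
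then produces generators for the summands, and a dimension count ends the
proof. We also derive in a few lines the other principal results of these
authors: unique decomposition, the acyclicity criterion, the classification of
truncated $\N$-complexes by amplitude cohomology, and the description of
amplitude cohomology as an $\Ext$ functor.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $k$ be a field and fix an integer $\N\ge 2$. Following M. Kapranov
\cite{ka}, we call $\N$-complex a $\ZZ$-graded vector space with an operator
$d$ of degree one whose $\N$-th power is zero. The quotients
$\Ker d^a/\im d^{\N-a}$ take the place of cohomology; their general theory was
developed by M. Dubois-Violette \cite{du} and by C. Kassel and M. Wambst
\cite{kawa}.

C. Cibils, A. Solotar and R. Wisbauer \cite{csw} named these quotients
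amplitude cohomology, and proved a series of theorems which culminates in a
Clebsch-Gordan formula for the tensor product of two indecomposable
$\N$-complexes. We regard this formula as the main theorem, and a simpler proof
of it is the contribution of this note. Since \cite{csw} does not single out
one result, we prove the other theorems announced in its abstract as well. No
result of \cite{csw} is used.

We begin with the decomposition of an $\N$-complex into indecomposables, which
is the Jordan normal form performed with homogeneous vectors. It shows at once
that acyclic $\N$-complexes are the projective ones (which contains
Kapranov's acyclicity theorem over a field), and that amplitude cohomology
determines a truncated $\N$-complex up to projectives. Here we follow the
plan of \cite{csw}.

Next we identify the amplitude cohomology of a positive $\N$-complex with an
$\Ext$ group. The argument in \cite{csw} classifies the injective objects and
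checks the axioms characterising $\Ext$. It is enough to apply $\Hom$ to the
usual periodic resolution over $k[d]/(d^\N)$. This method is standard and we
claim no novelty for it; see O. Iyama, K. Kato and J. Miyachi \cite{ikm} for
the counterpart in the homotopy category.

The Clebsch-Gordan formula goes back, for modules over the Taft algebra, to
C. Cibils \cite{ci} and E. Gunnlaugsd\'ottir \cite{gu}; it is recalled in
\cite{cvz}, and Z. Wang, L. Li and Y. Zhang \cite{wlz} obtain a generalisation
by means of almost split sequences. The proof in \cite{csw} settles three
special cases, using the classification of truncated $\N$-complexes and the
fact that over a Hopf algebra a tensor product with a projective module is
projective. It then relies on the axiomatisation in \cite{gu} to reach the
general case.

Our proof, in Section \ref{fusion}, treats an arbitrary pair of
indecomposables directly, and it is independent of the theorems in the earlier
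sections. It involves no Hopf algebra, no Krull-Schmidt cancellation, no
recursion on the lengths of the factors and no $q$-binomial coefficients. Its
ingredients are classical. Writing a power of $d$ as a product of linear
factors is a form of the $q$-binomial theorem, and Lemma \ref{vdm} is the
Vandermonde argument behind the BCH bound of coding theory \cite{bc,ho}.
Generators for the summands in the parallel problem for cyclic $p$-groups have
been constructed by M. Barry, see \cite{ba} and its references. To our
knowledge the fusion rules have not been proved by interpolation before.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\N$-complexes and their summands}

We keep the notation of \cite{csw}. The component of degree $i$ of $M$ is
${}_iM$, and morphisms are linear maps of degree zero commuting with $d$. For
$i\in\ZZ$ and $0\le l\le \N-1$, let $M_i^l$ be the $\N$-complex with basis
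$x,dx,\dots,d^lx$, where $x$ has degree $i$ and $d^{l+1}x=0$. We call $l$ its
length. It is indecomposable, because $\Ker d$ is a line. For any graded space
$X$ with an operator $d$ of degree one, evaluation at $x$ gives
\begin{equation}\label{hom}
\Hom(M_i^l,X)=\{g\in {}_iX \mid d^{l+1}g=0\}.
\end{equation}

\begin{teo}\label{ks}
Every $\N$-complex $M$ is isomorphic to a direct sum
$\bigoplus_{i,l} n_i^lM_i^l$, and the multiplicities $n_i^l$ depend only on
$M$.
\end{teo}

\begin{proof}
The graded subspaces $K_l=\Ker d\cap\im d^l$ decrease to $K_\N=0$. For each
$l$ choose homogeneous elements $x\in M$, forming a set $B_l$, such that the
$d^lx$ are a basis of a complement of $K_{l+1}$ in $K_l$. For $0\le a<\N$ the
isomorphism $d^a:\Ker d^{a+1}/\Ker d^a\to K_a$ takes the classes of the
$d^{l-a}x$, with $l\ge a$ and $x\in B_l$, to a basis of $K_a$. Letting $a$
vary, we see that the $d^sx$ with $x\in B_l$ and $0\le s\le l$ form a basis of
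$M$. This is the required decomposition. In any such decomposition, $n_i^l$ is
the dimension of $K_l/K_{l+1}$ in degree $i+l$.
\end{proof}

From now on we write $P_i=M_i^{\N-1}$.

\begin{prop}\label{proj}
An $\N$-complex is projective if and only if it is injective, and this happens
exactly when all its indecomposable summands have length $\N-1$.
\end{prop}

\begin{proof}
For a vector space $V$ and an $\N$-complex $X$ we have
\[
\Hom(V\otimes P_i,X)=\Hom_k(V,{}_iX),\qquad
\Hom(X,V\otimes P_i)=\Hom_k({}_{i+\N-1}X,V).
\]
Both are exact in $X$. A sum $\bigoplus_i V_i\otimes P_i$ has finitely many
terms in each degree, so it is also a product; hence it is projective and
injective. If $l<\N-1$, then $M_i^l$ is a proper quotient of $P_i$ and a
proper subcomplex of $P_{i+l-\N+1}$. As these two are indecomposable, $M_i^l$
is neither projective nor injective, and the same goes for any $\N$-complex
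having it as a summand.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Amplitude cohomology and multiplicities}

For an amplitude $1\le a\le\N-1$, let $(AH)_a^t(M)$ be the component of degree
$t$ of $\Ker d^a/\im d^{\N-a}$. This functor commutes with direct sums. The
basis vector $d^sx$ of $M_i^l$ lies in $\Ker d^a$ when $s>l-a$, and in
$\im d^{\N-a}$ when $s\ge\N-a$. Therefore
\begin{equation}\label{ah}
(AH)_a^{i+s}(M_i^l)=
\begin{cases}
k & \text{if } 0\le s\le l \text{ and } l-a<s<\N-a,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{teo}
Fix any amplitude $a$. Then $(AH)_a^*(M)=0$ if and only if $M$ is projective.
In particular vanishing for one amplitude implies vanishing for all of them,
and $(AH)_a^*$ is defined on the stable category.
\end{teo}

\begin{proof}
No integer $s$ meets the conditions in \eqref{ah} if $l=\N-1$, whereas
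$s=\max(0,l-a+1)$ meets them if $l<\N-1$. Apply Theorem \ref{ks} and
Proposition \ref{proj}. A morphism factoring through a projective thus induces
zero, which is the last assertion.
\end{proof}

\begin{teo}
Among $\N$-complexes of finite dimensional spaces which vanish in all
sufficiently small degrees, the dimensions of the spaces $(AH)_a^t$ determine
the multiplicities of all non-projective indecomposable summands. The same
holds among those which vanish in all sufficiently large degrees.
\end{teo}

\begin{proof}
By \eqref{ah}, the dimension of $(AH)_a^t(M)$ is $n_t^0+\dots+n_t^{a-1}$ plus
the contribution of the non-projective summands starting before $t$. By
increasing induction on $t$ this contribution is known, and taking
$a=1,\dots,\N-1$ we recover $n_t^0,\dots,n_t^{\N-2}$. For the second statement
use decreasing induction: a summand of length $l$ ending in degree $t$
contributes exactly when $l<\N-a$.
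\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Amplitude cohomology as $\Ext$}

An $\N$-complex is positive if it is zero in negative degrees. Below, $\Ext$
is taken in the category of positive $\N$-complexes, or in the subcategory of
those with finite dimensional components; the proof is the same for both.

\begin{teo}
Let $a$ be an amplitude, $b=\N-a$, and $j=p\N+e$ with $p\ge0$ and
$0\le e<\N$. Naturally in the positive $\N$-complex $M$,
\[
(AH)_a^j(M)\simeq
\begin{cases}
\Ext^{2p}(M_e^{a-1},M) & \text{if } e<b,\\
\Ext^{2p+1}(M_{e-b}^{b-1},M) & \text{if } e\ge b.
\end{cases}
\]
\end{teo}

\begin{proof}
For $c\ge0$ the complex $M_c^{a-1}=P_c/d^aP_c$ has the projective resolution
\[
\cdots\longrightarrow P_{c+\N+a}\longrightarrow P_{c+\N}\longrightarrow
P_{c+a}\longrightarrow P_c ,
\]
where each generator is sent to $d^a$ or $d^b$ of the next one, alternately.
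By \eqref{hom}, applying $\Hom(-,M)$ yields
\[
{}_cM\xrightarrow{\ d^a\ }{}_{c+a}M\xrightarrow{\ d^b\ }{}_{c+\N}M
\xrightarrow{\ d^a\ }{}_{c+\N+a}M\longrightarrow\cdots .
\]
Its cohomology in degree $2p$ is $(AH)_a^{c+p\N}(M)$ when $c<b$; for $p=0$
this uses ${}_{c-b}M=0$. Taking $c=e$ gives the first case. Its cohomology in
degree $2p+1$ is $(AH)_b^{c+p\N+a}(M)$. Exchanging $a$ with $b$ and taking
$c=e-b$ gives the second.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tensor products and the Clebsch-Gordan formula}\label{fusion}

Let $q\in k$ be a primitive $\N$-th root of unity (see Remark
\ref{primitive}). The tensor product of two $\N$-complexes is their graded
tensor product with the operator
\[
d(x\otimes y)=x\otimes dy+q^{\deg y}\,dx\otimes y .
\]
We need not assume that $d^\N=0$ on it, as this comes out of the proof.

We first describe $T=M_i^u\otimes M_j^v$ by polynomials. Rescaling the basis
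of the first factor, choose bases $x_0,\dots,x_u$ and $y_0,\dots,y_v$ with
$\deg x_r=i+r$, $\deg y_s=j+s$ and
\[
dx_r=-q^{r-j}x_{r+1},\qquad dy_s=y_{s+1},
\]
where $x_r=0$ for $r>u$ and $y_s=0$ for $s>v$. Then
\[
d(x_r\otimes y_s)=x_r\otimes y_{s+1}-q^{r+s}\,x_{r+1}\otimes y_s .
\]
For $n\ge0$ let $k[z]_{\le n}$ be the space of polynomials of degree at most
$n$, and define a linear surjection
\[
\pi_n:k[z]_{\le n}\longrightarrow {}_{i+j+n}T,\qquad
\pi_n(z^s)=x_{n-s}\otimes y_s .
\]
The formulas above now read
\begin{align}
d\,\pi_n(f)&=\pi_{n+1}\big((z-q^n)f\big),\label{mult}\\
\pi_n(z^s)&=0\quad\text{if } s<n-u \text{ or } s>v.\label{zero}
\end{align}
To find elements killed by a power of $d$, we thus need polynomials which
vanish at consecutive powers of $q$ and involve only the monomials in
\eqref{zero}.

\begin{lema}\label{vdm}
Let $E\subseteq\{0,\dots,\N-1\}$ have $c$ elements. A linear combination of
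the monomials $z^s$, $s\in E$, can be given arbitrary values at $c$
consecutive powers $q^t,\dots,q^{t+c-1}$.
\end{lema}

\begin{proof}
The column of this linear system indexed by $s$ is $q^{st}$ times
$(1,q^s,\dots,q^{s(c-1)})$. The $q^s$ are distinct, so up to non-zero factors
its determinant is a non-zero Vandermonde determinant.
\end{proof}

\begin{teo}\label{cg}
Let $0\le u,v\le\N-1$, and put $m=\min(u,v)$ and $e=u+v-\N+1$. If $e\le0$,
then
\[
M_i^u\otimes M_j^v\simeq\bigoplus_{l=0}^{m}M_{i+j+l}^{u+v-2l}.
\]
If $e\ge0$, then
\[
M_i^u\otimes M_j^v\simeq\bigoplus_{l=0}^{e}M_{i+j+l}^{\N-1}\ \oplus
\bigoplus_{l=e+1}^{m}M_{i+j+l}^{u+v-2l}.
\]
\end{teo}

\begin{proof}
Note that $e\le m$. For $0\le l\le m$ set $\lambda_l=\N-1$ if $l\le e$, and
$\lambda_l=u+v-2l$ if $l>e$. Both formulas assert that $T$ is isomorphic to
$S=\bigoplus_{l=0}^m M_{i+j+l}^{\lambda_l}$.

\medskip\noindent
\emph{A morphism $S\to T$.} For $0\le l\le m$ we find $f_l\in k[z]_{\le l}$
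such that
\[
f_l(q^{l-1})\ne0\qquad\text{and}\qquad d^{\lambda_l+1}\pi_l(f_l)=0 .
\]
If $l\le e$, take $f_l=1$. Any $\N$ consecutive powers of $q$ are the roots of
$z^\N-1$, so \eqref{mult} gives $d^\N\pi_l(1)=\pi_{l+\N}(z^\N-1)$. This is
zero by \eqref{zero}, since $\N>u,v$.

If $l>e$, put $n=u+v-l+1$, so that $v<n<\N$. By \eqref{zero}, $\pi_n$ kills
all the monomials $1,z,\dots,z^n$ except the $l$ monomials $z^s$ with
$v-l<s\le v$. Thus it kills $n-l+1$ of them, and by Lemma \ref{vdm} some
combination $F$ of these equals $1$ at $q^{l-1}$ and $0$ at the $n-l$ distinct
points $q^l,\dots,q^{n-1}$. Write
\[
F=(z-q^l)\cdots(z-q^{n-1})\,f_l .
\]
Then $\deg f_l\le l$ and $f_l(q^{l-1})\neq0$. By \eqref{mult} we have
$d^{n-l}\pi_l(f_l)=\pi_n(F)=0$, and $n-l=\lambda_l+1$.

By \eqref{hom}, the elements $\pi_l(f_l)$ define a morphism $\varphi:S\to T$.

\medskip\noindent
\emph{It is surjective.} For every $n\ge0$ there is $h\in k[z]_{\le n}$ with
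$h(q^{n-1})\ne0$ and $\pi_n(h)\in\im\varphi$. Indeed, take $h=f_n$ if
$n\le m$. Otherwise $n>u$ or $n>v$, and by \eqref{zero} we may take $h=1$ or
$h=z^n$ respectively. Any $f\in k[z]_{\le n}$ can then be written as
$f=\alpha h+(z-q^{n-1})g$ with $\alpha\in k$ and $\deg g<n$, so
\[
\pi_n(f)=\alpha\,\pi_n(h)+d\,\pi_{n-1}(g),
\]
the last term being absent for $n=0$. By induction on $n$, the image of every
$\pi_n$ lies in $\im\varphi$.

\medskip\noindent
\emph{The dimensions agree.} We have
$\sum_{l=0}^{c}(u+v-2l+1)=(c+1)(u+v+1-c)$. For $c=e\ge0$ this is $(e+1)\N$,
the total dimension of the summands of $S$ with $l\le e$. Hence, whatever the
sign of $e$,
\[
\dim S=\sum_{l=0}^{m}(u+v-2l+1)=(u+1)(v+1)=\dim T,
\]
and $\varphi$ is an isomorphism.
\end{proof}

\begin{obs}\label{primitive}
In \cite{csw} the root of unity is called non-trivial. This has to be read as
primitive, as it is in the definition of the Taft algebra, because the formula
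fails for every other non-trivial root. Suppose that $q$ has order $r$ with
$1<r<\N$, and let $T=M_0^1\otimes M_0^{r-1}$. Formulas \eqref{mult} and
\eqref{zero} hold for any $q\neq0$, and they give
$d^r\pi_0(1)=\pi_r(z^r-1)=0$. As $\pi_0(1)$ spans ${}_0T$, the predicted
summand $M_0^r$ does not occur. So Theorem \ref{cg} covers all the non-trivial
$\N$-th roots of unity for which the formula is true.
\end{obs}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
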